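\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{expls}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HK}{\mathcal{H}^k_K}
\newcommand{\dH}{d\mathcal{H}^{k-1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bc}[1]{\textbf{\cite{#1}}}
\newcommand{\eop}{\hfill $\blacksquare$ \vspace{0.3cm}}

\begin{document}

\begin{center}
{\Large\bf Hausdorff Measure and Random Projections \\[0.2cm] in Normed Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize \noindent {\bf Abstract.}
Every $k$-dimensional subspace of a finite-dimensional normed space is shown to admit a random linear projection which, in the mean of order $1/(k-1)$, does not increase the Hausdorff measure of any flat $k$-dimensional set. The proof rests on a sharp isoperimetric inequality for harmonic maps. Consequences include a triangle inequality for the power $1/(k-1)$ of the Busemann--Hausdorff area density, valid in every dimension and codimension, and a similar inequality for the volume of polytopes.}
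\end{quote}

\section{Introduction}

A $k$-density on $\R^n$ is a rule for measuring the area of $k$-dimensional parallelotopes. In precise terms, it is a non-negative function $a$ on the cone of simple vectors in $\Lambda^k\R^n$ such that $a(t\sigma) = |t|\,a(\sigma)$ for $t \in \R$. The density is called \emph{convex} if
\[ a(\sigma_0) \leq a(\sigma_1) + \cdots + a(\sigma_m) \]
whenever $\sigma_0, \ldots, \sigma_m$ are simple and $\sigma_0 = \sigma_1 + \cdots + \sigma_m$. Convexity guarantees that a flat region has least area among all oriented surfaces with the same boundary. It is therefore a basic property in the theory of area in normed and Finsler spaces (see \bc{APT, BI04, Thompson}).

The density of the $k$-dimensional Hausdorff measure $\HK$ of a norm with unit ball $K$ was identified by Busemann \bc{Bus47}. Up to a constant factor, it is
\begin{equation} \label{defa}
a_K(\sigma) = \frac{|\sigma|}{V_k(K \cap E_\sigma)},
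\end{equation}
where $E_\sigma$ is the subspace spanned by $\sigma \neq 0$ and $V_k$ denotes Euclidean $k$-dimensional volume. Busemann asked whether $a_K$ is always convex (see \bc{Bus61, BES}). For $k = 1$ this is the triangle inequality of the norm. Two further cases are celebrated theorems of Busemann and of Burago and Ivanov.

\begin{satz}[\!\!\cite{Bus49, BI12}] \label{classical}
If $k = n - 1$ or $k = 2$, then $a_K$ is convex for every origin-symmetric convex body $K \subseteq \R^n$.
\end{satz}

For $k = 1$ and $k = n - 1$ more is true: every $k$-dimensional subspace is the range of a linear projection that does not increase $\HK$. In all other cases such a projection need not exist (see Section 3). For $k = 2$, Burago and Ivanov used instead an average of simple $2$-forms. De Pauw and Vasilyev \bc{DPV} reformulated their construction in terms of random linear maps, called \emph{density contractors}, and applied it to the Plateau problem. Another proof was given by Bernig \bc{Bernig}, who found a density that is convex for every $k$ and agrees with $a_K$ when $k = 2$. The Holmes--Thompson density, by contrast, already fails to be convex for $k = 2$ (see \bc{BES, BI02}).

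For $3 \leq k \leq n - 2$, the general estimates for $\HK$ that we are aware of all lose a factor which grows with $k$. For example, the theorem of Kadets and Snobar \bc{KS} provides a projection that increases $\HK$ at most by the factor $k^{k/2}$, that is, by $\sqrt{k}$ per dimension.

\vspace{0.2cm}

In this article we show that this loss can be removed completely, in all dimensions and codimensions, if the projection is random and the distortion is measured per dimension. Throughout, $2 \leq k \leq n - 1$. We write $\mathcal{P}(E)$ for the affine space of linear projections of $\R^n$ onto a subspace $E$.

\begin{satz} \label{main1}
If $K \subseteq \R^n$ is an origin-symmetric convex body and $E$ is a $k$-dimensional subspace, then there exists a Borel probability measure $\mu$ on $\mathcal{P}(E)$ such that
\begin{equation} \label{mainform}
\int_{\mathcal{P}(E)} \HK(PA)^{\frac{1}{k-1}}\,d\mu(P) \leq \HK(A)^{\frac{1}{k-1}}
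\end{equation}
for every Borel set $A$ contained in an affine $k$-plane.
\end{satz}

Equality holds in (\ref{mainform}) for $A \subseteq E$. By Jensen's inequality, (\ref{mainform}) remains true with the exponent $1/k$. Hence, on every $k$-plane, the expected distortion of the volume radius is at most one.

Theorem \ref{main1} leads to a triangle inequality for $a_K$, which even holds without symmetry. For an arbitrary convex body $K$, we define $a_K$ by (\ref{defa}) with the denominator replaced by the largest volume of a section of $K$ parallel to $E_\sigma$. By the Brunn--Minkowski inequality, the two definitions agree when $K = -K$.

\begin{satz} \label{main2}
If $K \subseteq \R^n$ is a convex body and $\sigma_0, \ldots, \sigma_m$ are simple $k$-vectors with $\sigma_0 = \sigma_1 + \cdots + \sigma_m$, then
\begin{equation} \label{triangle}
a_K(\sigma_0)^{\frac{1}{k-1}} \leq a_K(\sigma_1)^{\frac{1}{k-1}} + \cdots + a_K(\sigma_m)^{\frac{1}{k-1}}.
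\end{equation}
\end{satz}

For $k = 2$, Theorem \ref{main2} contains the theorem of Burago and Ivanov as well as Meyer's theorem \bc{Meyer} that cross-section bodies in $\R^3$ are convex. For $k \geq 3$, the exponent in (\ref{triangle}) cannot be replaced by $1$, since Brehm \bc{Brehm} showed that the cross-section body of a simplex in $\R^{k+1}$ is not convex. Brehm's example is not symmetric, however. We stress that our results do not decide Busemann's original question, which asks for the exponent $1$ for symmetric bodies, when $3 \leq k \leq n - 2$.

\vspace{0.2cm}

The projections in Theorem \ref{main1} are explicit. We extend the outer unit normal of $M = K \cap E$ to a field $f$ of outer normals of $K$. For $y \in \R^n$, let $u_y$ be the harmonic function on $M$ with normal derivative $f \cdot y$. Then $y \mapsto \nabla u_y(z)$ is a projection onto $E$ for every $z$ in the relative interior of $M$, and we choose $z$ uniformly at random. The Jacobians of these projections are controlled by the following inequality, in which $h_C$ is the support function of $C$.

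\begin{satz} \label{main3}
Let $\Omega \subseteq \R^k$ be bounded, open, and convex, and let $U: \Omega \rightarrow \R^k$ be a harmonic map with Neumann data $g \in L^2(\partial \Omega,\R^k)$. Then
\begin{equation} \label{isoharm}
k\,V_k(C)^{\frac{1}{k}} \left ( \int_\Omega |\det DU|^{\frac{1}{k-1}}\,dz \right )^{\frac{k-1}{k}} \leq \int_{\partial \Omega} h_C(g)\,\dH
\end{equation}
for every convex body $C \subseteq \R^k$.
\end{satz}

When $U$ is the identity, (\ref{isoharm}) is Minkowski's first inequality. In particular, it is sharp. Our proof follows Gromov's transportation proof of the isoperimetric inequality \bc{Gromov} in its version with the Brenier map (see, e.g., \bc{FMP}). The use of a Neumann problem in this context is familiar from the work of Cabr\'e \bc{Cabre}. The closest relative of (\ref{isoharm}) is an inequality of Serre \bc{Serre} for divergence-free fields of positive symmetric matrices, which has the same exponent and is also proved by transportation. The field $DU$ is divergence-free, but in general neither symmetric nor positive. We recover positivity by transporting a measure on the \emph{image} of $U$.

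In the last section we apply these results to polyhedral surfaces with coefficients in an arbitrary Abelian group and to the polytopes given by Minkowski's existence theorem.

\section{Preliminaries}

We first fix our notation for convex bodies, for which \bc{Schneider} is our general reference. We then recall the facts about the Neumann problem and about optimal transportation that enter the proof of Theorem \ref{main3}.

A convex body is a compact convex set with non-empty interior. The support function of a compact convex set $C$ is $h_C(v) = \max\{v \cdot y: y \in C\}$. If the origin is an interior point of a convex body $K$, then the gauge function $\gamma(x) = \min\{t \geq 0: x \in tK\}$ is sublinear and Lipschitz. Its directional derivative
\[ \gamma'(x;y) = \lim_{t \downarrow 0} \frac{\gamma(x + ty) - \gamma(x)}{t} \]
is sublinear in $y$ and satisfies $\gamma'(x;y) \leq \gamma(y)$.

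Let $M$ be a convex body in a $k$-dimensional subspace $E$, with the origin in its relative interior. We write $\partial M$ for its relative boundary and $\mathcal{H}^{k-1}$ for Euclidean Hausdorff measure. At almost every $x \in \partial M$, there is a unique outer unit normal $\nu(x) \in E$. At such a point, the gauge function of $M$ is differentiable with gradient $\nu(x)/(x \cdot \nu(x))$. If $r$ is a positive continuous function on $\partial M$, then
\begin{equation} \label{conevol}
V_k\big(\{s\,r(x)\,x: x \in \partial M,\ 0 \leq s \leq 1\}\big) = \frac{1}{k} \int_{\partial M} r(x)^k\, x \cdot \nu(x)\,\dH(x).
\end{equation}

Suppose that the vectors of the tuple $b = (b_1,\ldots,b_N)$ span $\R^k$ and have sum zero. By Minkowski's existence theorem, there is a polytope $L(b) \subseteq \R^k$, unique up to translation, whose facet with outer unit normal $v$ has area equal to the total length of those $b_i$ which are positive multiples of $v$, and which has no other facets. It satisfies
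\begin{equation} \label{minkvol}
\sum_{i=1}^N h_{L(b)}(b_i) = k\,V_k(L(b)).
\end{equation}

\vspace{0.2cm}

Next, let $\Omega \subseteq \R^k$ be bounded, open, and convex. Then $\Omega$ is a Lipschitz domain, so the trace theorem and the Poincar\'e inequality hold in $H^1(\Omega)$. Consequently, for every $g \in L^2(\partial \Omega)$ with integral zero, there is a unique $u \in H^1(\Omega)$ with integral zero such that
\begin{equation} \label{neumann}
\int_\Omega \nabla u \cdot \nabla w\,dz = \int_{\partial \Omega} g\,w\,\dH, \qquad w \in H^1(\Omega).
\end{equation}
The function $u$ is harmonic, hence smooth in $\Omega$, and depends linearly on $g$. We say that $u$, or $u$ plus a constant, has \emph{Neumann data} $g$. For maps with values in $\R^k$, this is understood componentwise. By the divergence theorem, the linear function $z \mapsto z \cdot y$ has Neumann data $\nu \cdot y$.

We also use the chain rule in the following form. If $\Psi$ is a $C^1$ function with bounded gradient and $U \in H^1(\Omega,\R^k)$, then $\Psi \circ U \in H^1(\Omega)$, and its trace is the composition of $\Psi$ with the trace of $U$.

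\vspace{0.2cm}

By Aleksandrov's theorem, a convex function $\Phi: \R^k \rightarrow \R$ has a second order Taylor expansion at almost every point $y$. We denote the corresponding positive semidefinite matrix by $D^2\Phi(y)$. The next result combines Brenier's theorem with McCann's form of the Monge--Amp\`ere equation (see also \textbf{\cite[\textnormal{Theorems 2.12 and 4.8}]{Villani}}).

\begin{theorem}[\!\!\cite{Brenier, McCann}] \label{brenier}
If $\rho$ is a compactly supported probability density on $\R^k$ and $C \subseteq \R^k$ is a convex body, then there is a convex function $\Phi: \R^k \rightarrow \R$, all of whose subgradients lie in $C$, such that
\[ \det D^2\Phi(y) = V_k(C)\,\rho(y) \]
for almost every $y$ with $\rho(y) > 0$.
\end{theorem}

Here $\nabla \Phi$ pushes $\rho$ forward to the uniform distribution on $C$. To ensure that all subgradients lie in $C$, one replaces a Brenier potential $\Phi_0$, with Legendre transform $\Phi_0^*$, by $\Phi(y) = \sup_{c \in C} (y \cdot c - \Phi_0^*(c))$. This function is finite and agrees with $\Phi_0$ at every point where $\Phi_0$ has a gradient in $C$. Hence, it defines the same transport map.

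\begin{lem} \label{mollify}
Let $\Phi$ be as in Theorem \ref{brenier} and let $\Phi_\varepsilon = \Phi \ast \eta_\varepsilon$, where $\eta_\varepsilon$ is a standard mollifier. Then $\Phi_\varepsilon$ is smooth and convex, $\nabla \Phi_\varepsilon$ takes values in $C$, and $D^2\Phi_\varepsilon$ is bounded. Moreover, $D^2\Phi_\varepsilon \rightarrow D^2\Phi$ almost everywhere as $\varepsilon \rightarrow 0$.
\end{lem}
{\it Proof.} The first assertions hold because $\Phi$ is convex and Lipschitz, with $\nabla \Phi \in C$ almost everywhere. If $\Phi$ has a second order expansion at $y$, insert it into $D^2\Phi_\varepsilon(y) = \int \Phi(y - z)\,D^2\eta_\varepsilon(z)\,dz$. The polynomial part contributes $D^2\Phi(y)$. The remainder contributes $o(1)$, since it is $o(\varepsilon^2)$ on the support of $\eta_\varepsilon$ and $\|D^2\eta_\varepsilon\|_{L^1} = \mathrm{O}(\varepsilon^{-2})$. \eop

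\section{Area Densities and Projections}

In this section we express the distortion of Hausdorff measure in terms of sections of the unit ball. We also explain why a single projection does not suffice in Theorem \ref{main1}.

Let $\Gr_{k,n}$ be the Grassmannian of $k$-dimensional subspaces of $\R^n$ and let $\kappa_k$ be the volume of the Euclidean unit ball in $\R^k$. Suppose that $K$ is an origin-symmetric convex body. If a Borel set $A$ lies in a translate of $F \in \Gr_{k,n}$, then (see \bc{Bus47})
\begin{equation} \label{hausd}
\HK(A) = \kappa_k\, \frac{V_k(A)}{V_k(K \cap F)}.
\end{equation}

\noindent {\bf Definition} \emph{For $E, F \in \Gr_{k,n}$, the \emph{Jacobian} of $P \in \mathcal{P}(E)$ on $F$ is}
\[ J_P(F) = \frac{V_k(P(K \cap F))}{V_k(K \cap E)}. \]

Since a linear map multiplies the volumes of all Borel subsets of $F$ by the same factor, (\ref{hausd}) gives
\begin{equation} \label{jacobian}
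\HK(PA) = J_P(F)\,\HK(A)
\end{equation}
for every Borel set $A$ in a translate of $F$. Clearly, $J_P(E) = 1$.

\begin{expls} \label{exps} \end{expls}

\vspace{-0.3cm}

\begin{enumerate}
\item[(a)] If $k = n - 1$, then every $k$-vector is simple and, by Theorem \ref{classical}, $a_K$ is a norm. Let $\sigma_0$ span $E$. A supporting functional of $a_K$ at $\sigma_0$ has the form $\sigma \mapsto \sigma \wedge v$ for some $v \notin E$, and the projection $P$ onto $E$ along $v$ satisfies $J_P \leq 1$.

\item[(b)] By \bc{KS}, every $E \in \Gr_{k,n}$ is the range of a projection with $PK \subseteq \sqrt{k}\,(K \cap E)$. For this projection, $J_P \leq k^{k/2}$.

\item[(c)] Let $2 \leq k \leq n - 2$ and $K = [-1,1]^n$. We exhibit a subspace $E$ such that no $P \in \mathcal{P}(E)$ satisfies $J_P \leq 1$. Put $w_j = \big(\cos \frac{(j-1)\pi}{4}, \sin \frac{(j-1)\pi}{4}\big)$ for $1 \leq j \leq 4$, and let $E$ be the image of the map $\iota: \R^2 \times \R^{k-2} \rightarrow \R^n$ given by
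\[ \iota(s,t) = (w_1 \cdot s, \ldots, w_4 \cdot s, t_1, \ldots, t_{k-2}, 0, \ldots, 0). \]
Then $\iota^{-1}(K \cap E)$ is the product of $[-1,1]^{k-2}$ and a regular octagon of area $8(\sqrt{2} - 1)$.

Assume that $J_P \leq 1$. For a small linear map $S: E \rightarrow E^\bot$ with graph $E_S$, we have
\[ J_P(E_S) = \det(\mathrm{Id} + PS)\,\frac{v(S)}{v(0)}, \qquad v(S) = V_k(\{x \in E: x + Sx \in K\}). \]
The polytope $K \cap E$ is simple, each of its facets lies in exactly one facet of $K$, and the other facets of $K$ do not meet $E$. Thus, $v$ is differentiable at $0$.

Consider the group generated by $(y_1,y_2,y_3,y_4) \mapsto (y_2,y_3,y_4,-y_1)$ and the sign changes of $y_5, \ldots, y_n$. It preserves $K$ and $E$. Its first generator rotates $E \cap \R^4$ by the angle $\pi/4$ and $E^\bot \cap \R^4$ by $3\pi/4$. Hence, $E$ and $E^\bot$ have no irreducible component in common, and the differential of $v$ at $0$, being invariant, vanishes. Since $J_P(E_S)$ is maximal at $S = 0$, it follows that $\mathrm{tr}(PS) = 0$ for all $S$. Thus, $P$ is the orthogonal projection, that is,
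\[ \iota^{-1}(Py) = \Big ( \tfrac{1}{2}\textstyle\sum_{j=1}^4 y_jw_j,\ y_5, \ldots, y_{k+2} \Big ). \]

Now let $F$ be spanned by $e_1 + e_2,\ e_3 + e_4,\ e_5, \ldots, e_{k+2}$. Then $\iota^{-1}(P(K \cap F))$ is the product of $[-1,1]^{k-2}$ and a square of area $4\cos^2\frac{\pi}{8} = 2 + \sqrt{2}$. We arrive at the contradiction
\[ J_P(F) = \frac{2 + \sqrt{2}}{8(\sqrt{2} - 1)} = \frac{4 + 3\sqrt{2}}{8} > 1. \]
\end{enumerate}

For an arbitrary convex body $K$ and $E \in \Gr_{k,n}$, we put
\[ m_K(E) = \max_{y \in \R^n} V_k(K \cap (E + y)), \]
so that $a_K(\sigma) = |\sigma|/m_K(E_\sigma)$ for $\sigma \neq 0$. A section which attains this maximum is called \emph{maximal}. If $K$ is origin-symmetric, then $K \cap E$ is maximal. If $K$ is strictly convex, then every maximal section meets the interior of $K$, since any other section contains at most one point.

\section{Auxiliary Results about Harmonic Maps and Maximal Sections}

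We begin this section with the proof of Theorem \ref{main3}. We then construct the boundary data to which it will be applied.

\vspace{0.3cm}

\noindent {\it Proof of Theorem \ref{main3}.} Write $U = (u_1,\ldots,u_k)$ and $J = |\det DU|$. Since $g$ has integral zero, the right hand side of (\ref{isoharm}) is non-negative. We may therefore assume that the open set $\{J > 0\}$ is not empty. Let $A$ be a compact subset of it with positive measure, and put
\[ I = \int_A J^{\frac{1}{k-1}}\,dz. \]

The map $U$ is a local diffeomorphism near $A$. By the area formula, the image under $U$ of the probability measure $I^{-1}J^{1/(k-1)}\,dz$ on $A$ has the compactly supported density
\[ \rho(y) = \frac{1}{I} \sum_{z \in A \cap U^{-1}(y)} J(z)^{\frac{1}{k-1} - 1}. \]
Keeping only one term of the sum, we obtain
\begin{equation} \label{lowerrho}
\rho(U(z))\,J(z)^2 \geq \frac{1}{I}\,J(z)^{\frac{k}{k-1}}, \qquad z \in A.
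\end{equation}

Let $\Phi$ be the function which Theorem \ref{brenier} associates with $\rho$ and $C$, and let $\Phi_\varepsilon$ be as in Lemma \ref{mollify}. The functions $\partial_i \Phi_\varepsilon \circ U$ belong to $H^1(\Omega)$. Using the $i$th of them as a test function in equation (\ref{neumann}) for $u_i$, and summing over $i$, yields
\begin{equation} \label{parts}
\int_\Omega \mathrm{tr}\big(D^2\Phi_\varepsilon(U)\,DU\,DU^{\mathrm{T}}\big)\,dz = \int_{\partial \Omega} g \cdot \nabla \Phi_\varepsilon(U)\,\dH \leq \int_{\partial \Omega} h_C(g)\,\dH.
\end{equation}

The integrand on the left is the trace of a product of two positive semidefinite matrices, so it is non-negative. We may thus restrict the integral to $A$. The preimage in $A$ of a null set is a null set. Hence, for almost every $z \in A$, both the convergence from Lemma \ref{mollify} and the equation from Theorem \ref{brenier} hold at $y = U(z)$. By Fatou's lemma,
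\begin{equation} \label{fatou}
\int_A \mathrm{tr}\big(D^2\Phi(U)\,DU\,DU^{\mathrm{T}}\big)\,dz \leq \int_{\partial \Omega} h_C(g)\,\dH.
\end{equation}

For positive semidefinite $k \times k$ matrices $S$ and $T$, the arithmetic-geometric mean inequality gives $\mathrm{tr}(ST) \geq k(\det S \det T)^{1/k}$. Combining this with Theorem \ref{brenier} and (\ref{lowerrho}), we see that almost everywhere on $A$,
\[ \mathrm{tr}\big(D^2\Phi(U)\,DU\,DU^{\mathrm{T}}\big) \geq k\big(V_k(C)\,\rho(U)\,J^2\big)^{\frac{1}{k}} \geq k \left ( \frac{V_k(C)}{I} \right )^{\frac{1}{k}} J^{\frac{1}{k-1}}. \]
Therefore, the left hand side of (\ref{fatou}) is at least $k\,V_k(C)^{1/k}I^{(k-1)/k}$. Letting $A$ exhaust $\{J > 0\}$ proves (\ref{isoharm}). \eop

The Neumann problem can only be solved for data with integral zero. The next lemma shows that, along a maximal section, the outer normals of $K$ can be chosen to satisfy this condition.

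\begin{lem} \label{normals}
Let $K \subseteq \R^n$ be a convex body with the origin in its interior, and let $E \in \Gr_{k,n}$ be such that the section $M = K \cap E$ is maximal. Then there exists $f \in L^\infty(\partial M,\R^n)$ with
\begin{equation} \label{balanced}
\int_{\partial M} f\,\dH = 0
\end{equation}
such that, for almost every $x \in \partial M$,
\begin{enumerate}
\item[(a)] $f(x) \cdot y = \nu(x) \cdot y$ for every $y \in E$;
\item[(b)] $f(x) \cdot y \leq x \cdot \nu(x)$ for every $y \in K$.
\end{enumerate}
\end{lem}
{\it Proof.} Let $\gamma$ be the gauge function of $K$ and fix $y \in \R^n$. For small $t > 0$, the origin is a relatively interior point of $(K - ty) \cap E$. The boundary point of this body on the ray through $x \in \partial M$ is $r_t(x)x$, where $r_t(x) > 0$ is determined by $\gamma(r_t(x)x + ty) = 1$.

Since $\gamma$ is Lipschitz and $\gamma(x) = 1$, we have $r_t(x) = 1 + \mathrm{O}(t)$ uniformly in $x$. By homogeneity,
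\[ 1 = r_t(x)\,\gamma\Big(x + \frac{t}{r_t(x)}\,y\Big) = r_t(x) + t\,\gamma'(x;y) + o(t). \]
Because $M$ is maximal, the volume of $(K - ty) \cap E$ does not exceed $V_k(M)$. Thus, (\ref{conevol}) and dominated convergence imply that
\begin{equation} \label{firstorder}
\int_{\partial M} \gamma'(x;y)\;x \cdot \nu(x)\,\dH(x) \geq 0.
\end{equation}

Now consider the functional
\[ p(w) = \int_{\partial M} \gamma'(x;w(x))\;x \cdot \nu(x)\,\dH(x), \qquad w \in L^1(\partial M,\R^n). \]
It is sublinear, bounded by a multiple of the norm and, by (\ref{firstorder}), non-negative on the subspace of constant maps. The Hahn--Banach theorem provides a linear functional which is dominated by $p$ and vanishes on this subspace. This functional is continuous, so it is represented by some $f \in L^\infty(\partial M,\R^n)$, and $f$ satisfies (\ref{balanced}).

Take $w = \mathbf{1}_B\,y$, where $B \subseteq \partial M$ is a Borel set and $y$ ranges over a countable dense subset of $\R^n$. We conclude that, for almost every $x \in \partial M$,
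\[ f(x) \cdot y \leq \gamma'(x;y)\;x \cdot \nu(x), \qquad y \in \R^n. \]
For $y \in K$, we have $\gamma'(x;y) \leq \gamma(y) \leq 1$, which proves (b). If $M$ has a unique outer unit normal at $x$ and $y \in E$, then the right hand side equals $\nu(x) \cdot y$. Applying this to $y$ and $-y$ proves (a). \eop

\section{Proof of the Main Results}

We derive Theorems \ref{main1} and \ref{main2} from the following statement, in which no symmetry is assumed.

\begin{theorem} \label{general}
Let $K \subseteq \R^n$ be a convex body and $E \in \Gr_{k,n}$. Suppose that a maximal section $M$ of $K$ parallel to $E$ meets the interior of $K$. Then there exists a Borel probability measure $\mu$ on $\mathcal{P}(E)$ such that
\begin{equation} \label{genform}
\int_{\mathcal{P}(E)} V_k(PC)^{\frac{1}{k-1}}\,d\mu(P) \leq V_k(M)^{\frac{1}{k-1}}
\end{equation}
for every $k$-dimensional compact convex set $C \subseteq K$. If $K$ is strictly convex, then equality holds only for $C = M$.
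\end{theorem}
{\it Proof.} After a translation, we may assume that the origin is an interior point of $K$ and that $M = K \cap E$. Let $\Omega$ be the relative interior of $M$ and let $f$ be the field from Lemma \ref{normals}. By (\ref{balanced}), for every $y \in \R^n$ there is a unique $u_y \in H^1(\Omega)$ with integral zero and Neumann data $f \cdot y$. For $z \in \Omega$, define a linear map by
\[ P_z: \R^n \rightarrow E, \qquad P_zy = \nabla u_y(z). \]
If $y \in E$, then $f \cdot y = \nu \cdot y$ by Lemma \ref{normals} (a). In this case, $u_y(z) - z \cdot y$ is constant and $P_zy = y$. Hence, $P_z \in \mathcal{P}(E)$. We let $\mu$ be the image of the uniform distribution on $\Omega$ under the continuous map $z \mapsto P_z$.

Now let $C \subseteq K$ be compact, convex, and $k$-dimensional. Choose $c \in C$ and orthonormal vectors $v_1, \ldots, v_k$ such that $C - c$ lies in their span. Put
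\[ C' = \Big \{t \in \R^k: c + \sum_{i=1}^k t_iv_i \in C \Big \}, \qquad U = (u_{v_1},\ldots,u_{v_k}). \]
Then $U$ has Neumann data $g = (f \cdot v_1,\ldots,f \cdot v_k)$, and $h_{C'}(g) = h_C(f) - f \cdot c$. From (\ref{balanced}), Lemma \ref{normals} (b), and (\ref{conevol}), we obtain
\begin{equation} \label{perimeter}
\int_{\partial M} h_{C'}(g)\,\dH = \int_{\partial M} h_C(f)\,\dH \leq \int_{\partial M} x \cdot \nu\,\dH = k\,V_k(M).
\end{equation}

Since $V_k(C') = V_k(C)$, Theorem \ref{main3} and (\ref{perimeter}) yield
\begin{equation} \label{almost}
V_k(C)^{\frac{1}{k-1}} \int_\Omega |\det DU(z)|^{\frac{1}{k-1}}\,dz \leq V_k(M)^{\frac{k}{k-1}}.
\end{equation}
The rows of $DU(z)$ are the vectors $P_zv_1, \ldots, P_zv_k$. Consequently,
\[ V_k(P_zC) = |\det DU(z)|\,V_k(C). \]
Dividing (\ref{almost}) by $V_k(M)$ gives (\ref{genform}).

Finally, suppose that $K$ is strictly convex and that equality holds in (\ref{genform}). Then equality holds in (\ref{perimeter}), so $h_C(f(x)) = x \cdot \nu(x)$ for almost every $x \in \partial M$. By Lemma \ref{normals}, the hyperplane $\{y: f(x) \cdot y = x \cdot \nu(x)\}$ supports $K$ at $x$. It therefore contains no other point of $K$, and it follows that $x \in C$. Thus, $M \subseteq C$. Since $C$ is $k$-dimensional, also $C \subseteq K \cap E = M$. \eop

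\noindent {\it Proof of Theorem \ref{main1}.} The section $M = K \cap E$ is maximal and contains the origin. Let $\mu$ be the measure from Theorem \ref{general}. Taking $C = K \cap F$ in (\ref{genform}), we get
\begin{equation} \label{jacform}
\int_{\mathcal{P}(E)} J_P(F)^{\frac{1}{k-1}}\,d\mu(P) \leq 1, \qquad F \in \Gr_{k,n}.
\end{equation}
In view of (\ref{jacobian}), this is (\ref{mainform}). \eop

\noindent {\it Proof of Theorem \ref{main2}.} We may assume that all $\sigma_j$ are non-zero and that the origin is an interior point of $K$. For every $\varepsilon > 0$, there is a strictly convex body $K'$ with $K \subseteq K' \subseteq (1 + \varepsilon)K$, and then $a_{K'} \leq a_K \leq (1 + \varepsilon)^ka_{K'}$. Hence, it is enough to treat strictly convex $K$.

Let $E = E_{\sigma_0}$ and let $\mu$ be the measure from Theorem \ref{general}. For $1 \leq j \leq m$, let $C_j$ be a maximal section of $K$ parallel to $E_{\sigma_j}$. Every $P \in \mathcal{P}(E)$ induces a linear map $\Lambda^kP$ on $\Lambda^k\R^n$, which fixes $\sigma_0$ and satisfies
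\[ |(\Lambda^kP)\sigma_j| = |\sigma_j|\,\frac{V_k(PC_j)}{V_k(C_j)} = a_K(\sigma_j)\,V_k(PC_j). \]
Therefore,
\[ a_K(\sigma_0)\,m_K(E) = |\sigma_0| \leq \sum_{j=1}^m |(\Lambda^kP)\sigma_j| = \sum_{j=1}^m a_K(\sigma_j)\,V_k(PC_j). \]
The function $t \mapsto t^{1/(k-1)}$ is increasing and subadditive on $[0,\infty)$. Applying it to this inequality, integrating with respect to $\mu$, and using (\ref{genform}), we obtain
\[ a_K(\sigma_0)^{\frac{1}{k-1}}\,m_K(E)^{\frac{1}{k-1}} \leq \sum_{j=1}^m a_K(\sigma_j)^{\frac{1}{k-1}}\,m_K(E)^{\frac{1}{k-1}}, \]
which proves (\ref{triangle}). \eop

Example \ref{exps} (c) shows that in general no single projection is good for all planes. There is, however, always one which is good on average for a prescribed distribution of planes.

\begin{koro} \label{single}
Let $K \subseteq \R^n$ be an origin-symmetric convex body and $E \in \Gr_{k,n}$. For every Borel probability measure $\lambda$ on $\Gr_{k,n}$, there exists $P \in \mathcal{P}(E)$ such that
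\[ \int_{\Gr_{k,n}} V_k(P(K \cap F))^{\frac{1}{k}}\,d\lambda(F) \leq V_k(K \cap E)^{\frac{1}{k}}. \]
\end{koro}
{\it Proof.} By (\ref{jacform}) and Jensen's inequality, the $\mu$-integral of $J_P(F)^{1/k}$ is at most $1$ for every $F$. Integrate with respect to $\lambda$ and apply Fubini's theorem. \eop

\section{Polyhedral Surfaces and Volumes of Polytopes}

We finish with two applications. The first compares a flat region with a polyhedral surface having the same boundary. Since Theorem \ref{main1} provides actual projections and not only differential forms, the surface need not be orientable. In fact, its coefficients may lie in any Abelian group.

\begin{koro} \label{chains}
Let $K \subseteq \R^n$ be an origin-symmetric convex body, $D \subseteq \R^n$ a $k$-dimensional oriented convex polytope, and $\theta$ a non-zero element of an Abelian group $G$. Suppose that $T$ is a polyhedral $k$-chain with coefficients in $G$ which has the same boundary as $\theta D$. For $F \in \Gr_{k,n}$, let $\alpha_F$ be the sum of the measures $\HK$ of those faces of $T$ which are parallel to $F$. Then
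\[ \HK(D)^{\frac{1}{k-1}} \leq \sum_{F} \alpha_F^{\frac{1}{k-1}}. \]
\end{koro}
{\it Proof.} We may assume that $D$ lies in a subspace $E \in \Gr_{k,n}$. For $P \in \mathcal{P}(E)$, the image of $T$ under $P$ differs from $\theta D$ by a polyhedral $k$-cycle in the $k$-dimensional space $E$. Such a cycle is zero, so the images of the faces of $T$ cover $D$. By (\ref{jacobian}),
\[ \HK(D) \leq \sum_F J_P(F)\,\alpha_F. \]
Now take the power $1/(k-1)$, use its subadditivity, and apply (\ref{jacform}). \eop

The second application concerns the polytopes $L(b)$ from Section 2. For a tuple $b = (b_1,\ldots,b_N)$ of vectors in $\R^k$ and a $k$-element set $I \subseteq \{1,\ldots,N\}$, let $\det b_I$ be the determinant of the vectors $b_i$, $i \in I$, in increasing order of the indices. These minors determine the volume of $L(b)$. Our last result states that the volume is a subadditive function of them.

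\begin{theorem} \label{polytopes}
Let $b, b^{1}, \ldots, b^{m}$ be $N$-tuples of vectors in $\R^k$, each of which spans $\R^k$ and has sum zero, and assume that no vector of $b$ is zero. If
\begin{equation} \label{minors}
\det b_I = \det b^{1}_I + \cdots + \det b^{m}_I
\end{equation}
for every $I$, then
\[ V_k(L(b)) \leq V_k(L(b^{1})) + \cdots + V_k(L(b^{m})). \]
\end{theorem}
{\it Proof.} Let $\Omega$ be the interior of $L(b)$. Up to a null set, $\partial \Omega$ can be partitioned into Borel sets $B_1, \ldots, B_N$ such that $\mathcal{H}^{k-1}(B_i) = |b_i|$ and $\nu = b_i/|b_i|$ on $B_i$. Let $u_i$ be a harmonic function on $\Omega$ with Neumann data
\[ \frac{\mathbf{1}_{B_i}}{|b_i|} - \frac{1}{\mathcal{H}^{k-1}(\partial \Omega)}. \]
If $c = (c_1,\ldots,c_N)$ is a tuple with sum zero, then $U_c = \sum_i u_i\,c_i$ has Neumann data $g_c = \sum_i \mathbf{1}_{B_i}\,c_i/|b_i|$.

In particular, $g_b = \nu$, so that $DU_b$ is the identity matrix. By the Cauchy--Binet formula, $\det DU_c(z)$ is a linear combination of the minors $\det c_I$ whose coefficients depend only on $z$. Hence, (\ref{minors}) implies that $\sum_j \det DU_{b^j} = 1$ on $\Omega$, and therefore
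\begin{equation} \label{pointwise}
1 \leq \sum_{j=1}^m |\det DU_{b^j}|^{\frac{1}{k-1}}.
\end{equation}

On the other hand, for $c = b^j$ and $C = L(c)$, it follows from (\ref{minkvol}) that
\[ \int_{\partial \Omega} h_C(g_c)\,\dH = \sum_{i=1}^N h_C(c_i) = k\,V_k(C). \]
Thus, Theorem \ref{main3} gives
\[ \int_\Omega |\det DU_{b^j}|^{\frac{1}{k-1}}\,dz \leq V_k(L(b^j)), \]
and it only remains to integrate (\ref{pointwise}) over $\Omega$. \eop

As an illustration, let $Q \subseteq \R^k$ be an origin-symmetric polytope whose facet normals, scaled by the facet areas, are $\pm v_1, \ldots, \pm v_N$. For each $I$ with $\det v_I \neq 0$, form the tuple in which the vectors $\pm v_i$, $i \notin I$, are replaced by zero. These tuples satisfy (\ref{minors}) and belong to parallelotopes of volume $|\det v_I|^{1/(k-1)}$. Hence,
\[ V_k(Q) \leq \sum_I |\det v_I|^{\frac{1}{k-1}}. \]
Equality holds for parallelotopes and, when $k = 2$, for every $Q$.

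\end{document}
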